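\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\proj}{\mathbf{Proj}}
\newcommand{\aff}{\mathbf{Aff}}
\newcommand{\Pone}{\mathbf{P}^1}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Property~FW and piecewise homographic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier proved that an infinite group of piecewise homographic transformations of the real projective line with Property~FW is, up to finite index and finite kernel, a subgroup of $\PSL_2(\R)^n$ with Zariski-dense projections. We give a short self-contained proof. Property~FW singles out a class of piecewise homographic paths with unique continuation, and the homomorphisms to $\PSL_2(\R)$ appear as changes of parameter. The proof uses neither partial actions nor geometric structures.
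\end{abstract}
\maketitle

\section{Introduction}

This note gives an elementary proof of Cornulier's theorem \cite{Cshort,Clong} on piecewise homographic groups with Property~FW. We recall the group and the property, then state the theorem and compare the proofs.

\subsection{Piecewise groups}

Let $\Pone=\R\cup\{\infty\}$. Consider the bijections between cofinite subsets of $\Pone$ that agree with an element of $\PGL_2(\R)$ on each component of their domain. After identifying those that agree off a finite set, we get a group $\PC_\proj(\Pone)$. Its elements may be discontinuous, and may reverse the orientation of some pieces. It contains Thompson's groups and the non-amenable groups of Monod \cite{Mon}. Using affine pieces on $\R/\Z$ instead, we get the group $\PC_\aff(\R/\Z)$.

\subsection{The rigidity property}

A subset $A$ of a $\Gamma$-set is \emph{commensurated} if $A\triangle gA$ is finite for each $g\in\Gamma$. The group $\Gamma$ has \emph{Property~FW} if, in any $\Gamma$-set, any commensurated subset has finite symmetric difference with an invariant one. We do not assume that $\Gamma$ is countable.

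Discrete groups with Kazhdan's Property~T have Property~FW. So does $\PSL_2(\Z[\sqrt2])$, which is not Kazhdan; see the survey \cite{CFW}. Matte Bon, Nekrashevych and Zheng \cite{MNZ} recently gave an infinite, finitely generated, amenable example.

\subsection{Results}

The following is \cite[Theorem 1.1]{Cshort}.

\begin{thm}[Cornulier]\label{t_proj}
Suppose that $\Gamma\le\PC_\proj(\Pone)$ is infinite and has Property~FW. Then $\Gamma$ has normal subgroups $W\le\Lambda$, with $W$ finite and $\Lambda$ of finite index, such that for some $n\ge1$ there is an embedding $\Lambda/W\to\PSL_2(\R)^n$ whose $n$ projections all have Zariski-dense image.
\end{thm}

As explained in \cite{Cshort}, it follows that such a group contains a non-abelian free group and is not Kazhdan. The first half of our argument also gives \cite[Theorem 1.4]{Cshort}.

\begin{thm}[Cornulier]\label{t_aff}
Every subgroup of $\PC_\aff(\R/\Z)$ with Property~FW is finite.
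\end{thm}

The shortest earlier proof of Theorem \ref{t_proj} that we know is the one in \cite{Cshort}. It goes through a regularization theorem, which also applies to other geometric structures. A partial action is globalized to an action on a possibly non-Hausdorff projective 1-manifold. Property~FW and a lemma of B.H.~Neumann then provide an invariant open subset that is Hausdorff and finitely charted. Its automorphisms are analyzed using the topological classification of 1-manifolds and the uniformization of projective curves by intervals in the universal covering of $\Pone$.

We bypass regularization and use none of these tools. We let $\Gamma$ act on paths, so that its action commutes with reparametrization from the outset. Property~FW gives an invariant rule for continuing a path in at most one way. Up to reparametrization, only finitely many maximal paths $p$ obey this rule. Hence each $g$ in a subgroup of finite index satisfies
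\[g\circ p=p\circ h\]
for some change of parameter $h$, and $g\mapsto h$ yields the required homomorphisms.

Several ideas are borrowed. Applying Property~FW to breakpoints is due to Cornulier \cite{Clong} and, independently, to Lodha, Matte Bon and Triestino \cite{LMT}. Lemma \ref{l_rule} adapts to discontinuous maps an argument on germs from \cite[\S2]{LMT}, itself inspired by \cite{JNS}. The normalizer of a cyclic group is used at the end as in \cite[Lemma 3.2]{Cshort}. Finally, maximal paths play the role of inverse developing maps in the classical theory of projective curves \cite{Kui}, although no result of that theory is needed.

\section{Main concepts and auxiliary lemmas}

The first lemma is standard \cite{CFW}. We include a proof for completeness.

\begin{lem}\label{l_fw}
Property~FW passes to quotients and to subgroups of finite index. A virtually solvable group with Property~FW is finite.
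\end{lem}
\begin{proof}
The case of quotients is clear. Let $\Lambda\le\Gamma$ have a finite transversal $T\ni1$ and commensurate $A\subset E$. Then $\Gamma$ commensurates $\bigsqcup_{t\in T}tA$ in the induced $\Gamma$-set $\bigsqcup_{t\in T}tE$. Intersect with $E$ the $\Gamma$-invariant set given by Property~FW.

By induction on the derived length, it remains to exclude an infinite abelian group $Q$. Passing to a quotient, we can assume $Q$ countable (embed a countably infinite subgroup in a countable divisible abelian group, and extend this map to $Q$). If $Q$ is finitely generated, it maps onto $\Z$, where a half-line contradicts Property~FW. Otherwise $Q$ is the union of an increasing sequence of proper subgroups $Q_k$, and the set of base points in $\bigsqcup_k Q/Q_k$ contradicts Property~FW.
\end{proof}

Let $\tau:\R\to\Pone$ be the covering $x\mapsto\tan(\pi x)$. Let $H$ be the group of increasing homeomorphisms $h$ of $\R$ such that $\tau\circ h=\bar h\circ\tau$ for some $\bar h\in\PSL_2(\R)$. The homomorphism $h\mapsto\bar h$ is onto. Its kernel is the central subgroup of integer translations, which we denote by $\Z$.

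A map from an interval of $\R$ to $\Pone$ is \emph{homographic} if it is a restriction of $u\circ\tau$ for some $u\in\PGL_2(\R)$. Such a map is locally injective. Homographic maps and elements of $H$ are determined by their restriction to any nonempty open interval.

\begin{defn}
A \emph{path} is a map $p:I_p\to\Pone$, where $I_p\subset\R$ is a nonempty open interval, possibly unbounded, such that for each $x\in I_p$ there is $\eps>0$ for which $p$ is homographic on $(x-\eps,x)$ and on $[x,x+\eps)$.
\end{defn}

A path is finite-to-one on every compact subset of its domain. The group $\PC_\proj(\Pone)$ acts on paths on the left, and $H$ acts on the right, by
\[(gp)(x)=\lim_{y\downarrow x}g(p(y)),\qquad ph=p\circ h.\]
These actions commute. We have $I_{gp}=I_p$ and $I_{ph}=h^{-1}(I_p)$.

By a \emph{side} of $x$ we mean an interval $(x-\eps,x)$ or $(x,x+\eps)$ with $\eps>0$. A path is injective on all small sides of $x$, and elements of $H$ are increasing. Therefore:
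\begin{equation}\label{e_free}
\text{if $h\in H$ fixes $x\in I_p$ and $ph=p$ on a side of $x$, then $h=1$.}
\end{equation}

\begin{defn}
Consider pairs $(p,x)$, with $p$ a path and $x\in I_p$. Declare $(p,x)$ and $(q,y)$ equivalent if there is $h\in H$ with $h(y)=x$ and $ph=q$ near $y$. The class $[p,x]$ is called a \emph{germ}, and $p(x)$ is its \emph{value}. If we only require $ph=q$ on a left (resp.\ right) side of $y$, we say that the two germs have the \emph{same past} (resp.\ \emph{same future}). The germ $[p,x]$ is \emph{unbroken} if $p$ is homographic near $x$, and \emph{broken} otherwise.
\end{defn}

The group $\PC_\proj(\Pone)$ acts on germs by $g[p,x]=[gp,x]$. It preserves the equivalence relations ``same past'' and ``same future''.

Let $A$ be the set of unbroken germs. Two elements of $A$ with the same past or the same future are equal, since a homographic map is determined on any interval. Moreover, $A$ has exactly two elements of each value, one for each direction of travel. Indeed, if $u,v\in\PGL_2(\R)$ have the same orientation and $u(\tau(x))=v(\tau(y))$, then $u^{-1}v$ lifts to some $h\in H$ with $h(y)=x$, and $u\tau h=v\tau$.

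\begin{lem}\label{l_rule}
Let $\Gamma\le\PC_\proj(\Pone)$ have Property~FW. There is a $\Gamma$-invariant set $B$ of germs, with $A\triangle B$ finite, in which no two distinct germs have the same past or the same future.
\end{lem}
\begin{proof}
Each $g\in\Gamma$ is a homography near all but finitely many points, so $gA\smallsetminus A$ is finite. The same holds for $g^{-1}$, so $A$ is commensurated. Choose an invariant set $B_0$ with $A\triangle B_0$ finite.

A class of either equivalence relation contains at most one element of $A$. So it meets $B_0$ in a finite set, and can contain two elements of $B_0$ only if it meets the finite set $B_0\smallsetminus A$. Thus only finitely many elements of $B_0$ share their past or their future with another element of $B_0$. They form an invariant set, which we remove.
\end{proof}

\section{Continuation theorem and proofs}

\begin{thm}\label{t_cont}
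Let $\Gamma\le\PC_\proj(\Pone)$ have Property~FW. There is a set $\Omega$ of paths, invariant under $\Gamma$ and $H$, with the following properties.
\begin{enumerate}
\item\label{i_broken} Only finitely many broken germs occur along the paths of $\Omega$.
\item\label{i_same} If $p,q\in\Omega$ and $[p,x]=[q,y]$, then $q=ph$ for some $h\in H$ with $h(y)=x$.
\item\label{i_finite} There are $p_1,\dots,p_m$ such that $\Omega=p_1H\cup\dots\cup p_mH$ and no nontrivial element of $\Gamma$ fixes every $p_i$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $B$ from Lemma \ref{l_rule}, and call a path \emph{admissible} if all its germs lie in $B$.

We claim that two admissible paths $p,q$ that agree on a nonempty open interval $J$ agree on $I_p\cap I_q$. Take $J$ maximal, and suppose that it has an endpoint $x\in I_p\cap I_q$. The germs $[p,x]$ and $[q,x]$ have the same past or the same future, so they are equal. That is, $ph=q$ near $x$ for some $h\in H$ fixing $x$. On a side of $x$ we then have $ph=q=p$, so $h=1$ by \eqref{e_free}. Hence $p=q$ near $x$, contradicting maximality. This proves the claim.

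So the union of all admissible extensions of an admissible path is an admissible path, and is maximal for extension. Let $\Omega$ be the set of maximal admissible paths. It is invariant, because both actions preserve admissibility and extension. Property (\ref{i_broken}) holds because $B\smallsetminus A$ is finite. By the claim, two paths of $\Omega$ that agree on a nonempty open interval are equal, which gives (\ref{i_same}).

Let $F\subset\Pone$ be a nonempty finite set containing the values of all germs in $A\smallsetminus B$. Parametrize each arc of $\Pone\smallsetminus F$ homographically, once in each direction. These paths are admissible; let $p_1,\dots,p_m\in\Omega$ extend them. An element of $\Gamma$ fixing every $p_i$ is the identity off a finite set, hence is trivial. Any $p\in\Omega$ has an unbroken germ with value outside $F$. This is also a germ of some $p_i$, so $p\in p_iH$ by (\ref{i_same}).
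\end{proof}

Let $\Lambda$ be the kernel of the action of $\Gamma$ on the finite set $\Omega/H$. It is normal of finite index, so it has Property~FW. For $p\in\Omega$, put
\[S_p=\{h\in H: ph=p\},\qquad N_p=\{h\in H: ph\in\Lambda p\}.\]
Since the actions commute, the pairs $(g,h)\in\Lambda\times H$ with $gp=ph$ form a subgroup. Its projections are $\Lambda$ and $N_p$, and it meets $\{1\}\times H$ in $\{1\}\times S_p$. Hence $S_p$ is a normal subgroup of $N_p$, and we obtain a surjective homomorphism
\[\varphi_p:\Lambda\to N_p/S_p,\qquad \varphi_p(g)=hS_p\quad\text{when } gp=ph.\]
Its kernel is the stabilizer of $p$ in $\Lambda$. This already settles the affine case.

\begin{proof}[Proof of Theorem \ref{t_aff}]
Replace $\Pone$ by $\R/\Z$, homographic maps by the maps $x\mapsto ax+b \bmod\Z$ with $a\neq0$, and $H$ by the group of increasing affine maps of $\R$. These maps are again locally injective and determined on any interval, and an unbroken germ is again determined by its value and direction. So Lemma \ref{l_rule}, Theorem \ref{t_cont} and the construction of $\varphi_p$ apply unchanged. By (\ref{i_finite}), $\Lambda$ embeds in $\prod_iN_{p_i}/S_{p_i}$, which is now metabelian. By Lemma \ref{l_fw}, $\Lambda$ is finite, and so is $\Gamma$.
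\end{proof}

We return to the homographic case, where one more observation is needed.

\begin{lem}\label{l_cyclic}
If $p\in\Omega$ and $I_p=\R$, then $S_p$ is infinite cyclic.
\end{lem}
\begin{proof}
On each interval $[k,k+1]$, either $p$ has a broken germ, or $p$ is homographic and therefore has one of the two unbroken germs of value $\infty$. By (\ref{i_broken}) and the pigeonhole principle, there is a germ $e$ such that $D=\{x\in\R:[p,x]=e\}$ is infinite. As $p$ is constant on $D$, bounded subsets of $D$ are finite.

The group $S_p$ acts on $D$ preserving the order. The action is transitive by (\ref{i_same}), so $D$ has no least or greatest element and is order-isomorphic to $\Z$. The action is free by \eqref{e_free}, so $S_p$ is the group of translations of this copy of $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_proj}]
Recall that a proper Zariski-closed subgroup of $\PSL_2(\R)$ has dimension at most $2$, hence is virtually solvable. This applies to the stabilizer of a point of $\Pone$ and to the centralizer of a nontrivial element.

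Let $\Omega'$ be the set of paths in $\Omega$ with infinite $\Gamma$-orbit. It is invariant under $\Gamma$ and $H$. Fix $p\in\Omega'$. Then $N_p/S_p$ is an infinite quotient of $\Lambda$, so $N_p$ is not virtually solvable, by Lemma \ref{l_fw}. Since $\Z$ is abelian, the image $\bar N_p\le\PSL_2(\R)$ is not virtually solvable either. In particular it is Zariski-dense.

The group $N_p$ preserves $I_p$, so it fixes any finite endpoint of $I_p$. As $\bar N_p$ fixes no point of $\Pone$, we get $I_p=\R$. By Lemma \ref{l_cyclic}, $S_p=\langle s\rangle$ is infinite cyclic. Being normal in $N_p$, it is centralized by a subgroup of index at most $2$. So the centralizer of $\bar s$ is not virtually solvable, and $\bar s=1$. Thus $S_p$ is a nontrivial subgroup of the group $\Z$ of integer translations. Consequently the orbit $p\Z$ is finite, and $\varphi_p$ induces a homomorphism
\[\rho_p:\Lambda\to\PSL_2(\R),\qquad \rho_p(\Lambda)=\bar N_p,\qquad \Ker\rho_p=\{g\in\Lambda:gp\in p\Z\}.\]

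Put $W=\bigcap_{p\in\Omega'}\Ker\rho_p$. It is normal in $\Gamma$, since $\gamma(\Ker\rho_p)\gamma^{-1}=\Ker\rho_{\gamma p}$. Number the paths of (\ref{i_finite}) so that $p_1,\dots,p_n$ are those in $\Omega'$. Since $\Z$ is central in $H$, the group $\Ker\rho_p$ depends only on $pH$. So $W$ is the kernel of
\[(\rho_{p_1},\dots,\rho_{p_n}):\Lambda\to\PSL_2(\R)^n.\]
Every orbit $Wp_i$ is finite: it lies in $p_i\Z$ if $i\le n$, and in the finite set $\Gamma p_i$ if $i>n$. By (\ref{i_finite}), the map $g\mapsto(gp_1,\dots,gp_m)$ is injective, so $W$ is finite. Finally $\Lambda$ is infinite, which forces $n\ge1$.
\end{proof}

\end{document}
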